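\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exponential sums on ${\bf A}^n$ without $l$-adic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exponential sum, Dwork theory, Riemann hypothesis over finite
  fields}
\subjclass{Primary 11L07, 11T23, 14F30}
\begin{abstract}
We prove Deligne's theorem on exponential sums over affine space, in the
form given by Adolphson and Sperber, from Dwork's $p$-adic operators and
the absolute value of a Gauss sum.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finite field ${\bf F}_q$ of characteristic $p$, with $q=p^a$, and a
nontrivial additive character $\Psi$ of ${\bf F}_q$.  Let
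$\Psi_i=\Psi\circ\Tr_{{\bf F}_{q^i}/{\bf F}_q}$.  For
$f\in{\bf F}_q[x_1,\ldots,x_n]$ put
\begin{equation}
S_i(f)=\sum_{x\in({\bf F}_{q^i})^n}\Psi_i(f(x)),\qquad
L(f;t)=\exp\biggl(\sum_{i\geq 1}S_i(f)\frac{t^i}{i}\biggr).
\end{equation}
Call a polynomial $f$ of degree $d\geq 2$ {\it regular} if the $n$ partial
derivatives of its leading form $f^{(d)}$ are a regular sequence, that is,
if their only common zero over $\bar{\bf F}_q$ is the origin.  (We ignore
$d=1$, for which $L(f;t)=1$.)  We give a new proof of the following result.

\begin{theorem}\label{main}
If $f$ is regular of degree $d$, then
\[ L(f;t)^{(-1)^{n+1}}=\prod_{j=1}^{(d-1)^n}(1-\rho_jt),\qquad
   \text{with $|\rho_j|=q^{n/2}$ for every $j$.} \]
\end{theorem}

For $d$ prime to $p$ this is due to Deligne
\cite[Th\'eor\`eme 8.4]{DE1}, who deduced it from the Riemann hypothesis
for smooth projective varieties.  His second proof \cite[3.7]{DE2} is brief
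once one has local acyclicity and the theory of weights.  The statement
above is that of Adolphson and Sperber \cite[Theorem 1.4]{AS}.  They find
the degree by Dwork's methods, take the archimedean bound from \cite{DE2},
and treat the case $p\mid d$ by a separate calculation.

The Riemann hypothesis itself now has shorter proofs.  There is one for
hypersurfaces by Katz \cite{KA}, and a recent proof of the main theorem of
\cite{DE2}, suggested by Alp\"oge, for which we refer to Zhang's exposition
\cite{ZH}.  Both rest on the $l$-adic formalism.  Kedlaya's $p$-adic proof
\cite{KE} rests on rigid cohomology, the $p$-adic local monodromy theorem,
and the Fourier transform.

The simplification offered here is that none of these theories is needed.
Apart from textbook facts, we quote only Dwork's splitting function
\cite{DW2} and Serre's theory of Fredholm determinants \cite{SE}.  We use
no sheaves, compactifications or duality, we do not assume the Riemann
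hypothesis even for curves, and the case $p\mid d$ is not special.

The new step is Theorem \ref{aux}.  To a regular polynomial $g$ in an even
number $N$ of variables we attach
\[ \Phi(s,x)=C(x)+g(sx_1,\ldots,sx_N), \]
where $C$ is a diagonal form of very large degree.  Because $s\,d/ds$ is
injective on power series that vanish at $s=0$, the quotient
$L(\Phi;t)/L(C;qt)$ turns out to be a polynomial.  By discarding all
monomials except the $(sx)^u$, we see that its reciprocal roots include
those belonging to $g$.  When $g$ is a sum of $k$ copies of $f(x)-f(y)$,
the sums $S_i(\Phi)$ can be made nonnegative, and Gauss sums then give
$|\rho_j|^{2k}\leq q^{kn+1}$.

The other ideas are borrowed.  Sections 2--4 follow Dwork \cite{DW1,DW2}
and reprove in condensed form what we need from \cite{AS}.  The use of the
product formula in section 6 is from \cite[section 5]{AS}.  Positivity
applied to high powers is Rankin's method as adapted in \cite{DE1}, and
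controlling a family through one diagonal member is the strategy of
\cite{KA}.  Lemma \ref{diag} takes the place of the semicontinuity of
weights \cite[1.8.1]{DE2}.  The device of subtracting $q$ times the sum
over a divisor, so that only one cohomology group contributes, also appears
in \cite{ZH}, where it is justified by the perverse weak Lefschetz theorem.

\section{Preliminaries}

We set up Dwork's theory so that different variables may have different
radii.  Embed the algebraic numbers in $\bar{\bf Q}_p$.  The complex
absolute value is $|\cdot|$ and the $p$-adic one is $|\cdot|_p$, with
$|p|_p=1/p$.  For a multi-index $u$, the sum of its entries is $|u|$.  We
work over a finite extension $K$ of ${\bf Q}_p$, enlarged as needed to
contain the constants in use.

Let $E(t)=\exp(\sum_{l\geq 0}t^{p^l}/p^l)\in 1+t{\bf Z}_p[[t]]$ be the
Artin--Hasse series.  Choose a zero $\gamma$ of $\sum_l t^{p^l}/p^l$ with
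$|\gamma|_p=p^{-1/(p-1)}$, and put $\theta(t)=E(\gamma t)$.  By
\cite[section 4]{DW2}, $\zeta=\theta(1)$ is a primitive $p$-th root of
unity, and the Teichm\"uller lift $\hat{c}$ of any $c\in{\bf F}_{p^e}$
satisfies
\begin{equation}\label{split}
\prod_{j=0}^{e-1}\theta(\hat{c}^{\,p^j})
 =\zeta^{\Tr_{{\bf F}_{p^e}/{\bf F}_p}(c)}.
\end{equation}
After multiplying $f$ by a nonzero constant we may suppose
$\Psi(c)=\zeta^{\Tr_{{\bf F}_q/{\bf F}_p}(c)}$.  Adding a constant to $f$
multiplies $t$ by a root of unity, so {\it all polynomials over ${\bf F}_q$
whose sums we consider will have constant term zero}.

Take variables $z=(z_1,\ldots,z_m)$ and radii ${\bf r}=(r_1,\ldots,r_m)$,
where each $r_j>1$ is a rational power of $p$ lying in $|K^\times|_p$.  Let
$B({\bf r})$ be the Banach algebra of series $\xi=\sum c_uz^u\in K[[z]]$
with $|c_u|_p{\bf r}^u\rightarrow 0$, under the norm
$\|\xi\|_{\bf r}=\max|c_u|_p{\bf r}^u$.  Let $h=\sum a_uz^u\in{\bf F}_q[z]$,
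and write $\hat{h}=\sum\hat{a}_uz^u$ and $h^\tau=\sum a_u^pz^u$.  We always
require
\begin{equation}\label{adm}
p^{1/(p-1)}<\|\hat{h}\|_{\bf r}<p^{p/(p-1)}.
\end{equation}
With $\gamma_l=\sum_{j=0}^l\gamma^{p^j}/p^j$, define
$F_h=\prod_u\theta(\hat{a}_uz^u)$ and
\[ \hat{F}_h=\prod_{j\geq 0}\prod_u\theta\bigl((\hat{a}_uz^u)^{p^j}\bigr)
 =\exp\biggl(\sum_{l\geq 0}\gamma_l\sum_u(\hat{a}_uz^u)^{p^l}\biggr). \]
These formal series have $p$-integral coefficients and constant term $1$.
Our basic space is
\[ V_h=\hat{F}_h\,B({\bf r})\subseteq K[[z]],\qquad
   \|\hat{F}_h\xi\|=\|\xi\|_{\bf r}. \]
For $I\subseteq\{1,\ldots,m\}$ let $z_I=\prod_{j\in I}z_j$.  Then $z_IV_h$
consists of the elements of $V_h$ divisible by $z_I$ in $K[[z]]$.  The
operators we need are $\partial_j=\partial/\partial z_j$ and
$\psi(\sum c_uz^u)=\sum c_{pu}z^u$.  They satisfy
\begin{equation}\label{comm}
\psi\circ z_j\partial_j=p\,z_j\partial_j\circ\psi.
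\end{equation}

\begin{lemma}\label{der}
The operator $\partial_j$ acts on $V_h$.  It differs from multiplication by
$\gamma\,\partial_j\hat{h}$ by an operator of norm less than
$\|\gamma\hat{h}\|_{\bf r}/r_j$.
\end{lemma}

{\it Proof}.  Write $\|\gamma\hat{h}\|_{\bf r}=p\epsilon$, so that
\eqref{adm} reads $1/p<\epsilon<1$.  We have
\[ \partial_j(\hat{F}_h\xi)
   =\hat{F}_h\Bigl(\partial_j\xi+\sum_{l\geq 0}W_l\,\xi\Bigr),\qquad
   W_l=\gamma_l\,\partial_j\sum_u(\hat{a}_uz^u)^{p^l}, \]
and $W_0=\gamma\,\partial_j\hat{h}$.  From
$\gamma_l=-\sum_{i>l}\gamma^{p^i}/p^i$ we get
$|p^l\gamma_l|_p\leq p^{1-p^{l+1}/(p-1)}$, whence
$\|W_l\|_{\bf r}\leq p\epsilon^{p^l}/r_j$.  Also
$\|\partial_j\xi\|_{\bf r}\leq\|\xi\|_{\bf r}/r_j$.  The lemma follows
because $\max(1,p\epsilon^p)<p\epsilon$.

\begin{lemma}\label{frob}
The operator $\psi$ maps $z_IV_h$ to $z_IV_{h^\tau}$, completely
continuously and with dense image.  Moreover
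$\|\psi(\hat{F}_h\xi)\|\leq\|\xi\|_{{\bf r}^{1/p}}$.
\end{lemma}

{\it Proof}.  Since $\hat{F}_h(z)=F_h(z)\hat{F}_{h^\tau}(z^p)$, we have
$\psi(\hat{F}_h\xi)=\hat{F}_{h^\tau}\psi(F_h\xi)$.  The map is thus
identified with the composite
\[ z_IB({\bf r})\hookrightarrow z_IB({\bf r}^{1/p})\xrightarrow{F_h}
   z_IB({\bf r}^{1/p})\xrightarrow{\psi}z_IB({\bf r}). \]
The first arrow is completely continuous with dense image.  The second is a
bijective isometry, since \eqref{adm} gives
$\|F_h-1\|_{{\bf r}^{1/p}}<1$.  The third is surjective of norm at most $1$.

\medskip
In particular $\alpha=\psi^a$ is a completely continuous endomorphism of
each $z_IV_h$.  For any completely continuous endomorphism $\alpha$ of a
Banach space $M$ over $K$, Serre \cite[sections 5--7]{SE} proves the
following.
\begin{enumerate}
\item[(S1)] The series
$\det(1-t\alpha\mid M)=\exp(-\sum_{i\geq 1}\Tr(\alpha^i\mid M)t^i/i)$ is
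entire.  Traces are sums of diagonal entries in an orthonormal basis.
\item[(S2)] In a finite exact sequence of such pairs $(M,\alpha)$, with
continuous maps, the alternating sum of the traces is zero.
\item[(S3)] For $\lambda\in K^\times$ there is an $\alpha$-stable
decomposition $M=M_\lambda\oplus M'_\lambda$, with $\alpha-\lambda$
nilpotent on $M_\lambda$ and bijective on $M'_\lambda$.  The order of
vanishing of $\det(1-t\alpha\mid M)$ at $1/\lambda$ is $\dim M_\lambda$.
\end{enumerate}

Dwork's trace formula takes the form
\begin{equation}\label{trace}
S_i(h)=\sum_{I\subseteq\{1,\ldots,m\}}(-1)^{|I|}q^{i(m-|I|)}
 \Tr(\alpha^i\mid z_IV_h).
\end{equation}
To check it, put $Q=q^i$ and
$G=\hat{F}_h(z)/\hat{F}_h(z^Q)=\sum G_uz^u$.  Then
$\alpha^i(\hat{F}_h\xi)=\hat{F}_h\psi^{ai}(G\xi)$, so the trace on $z_IV_h$
is the sum of the $G_{(Q-1)u}$ over those $u$ with $u_j>0$ for all
$j\in I$.  The right side of \eqref{trace} is therefore
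\[ \sum_uG_{(Q-1)u}\prod_{u_j=0}Q\prod_{u_j>0}(Q-1)
   =\sum_{z_1^Q=z_1,\ldots,z_m^Q=z_m}G(z), \]
which is $S_i(h)$ by \eqref{split}.

Finally, the Euler product shows that $L(h;t)\in 1+t{\bf Z}[\zeta][[t]]$.
Its conjugates under $\sigma\in{\rm Gal}({\bf Q}(\zeta)/{\bf Q})$ are the
$L(ch;t)$ with $c\in{\bf F}_p^\times$.  Since ${\bf Q}(\zeta)$ has only one
prime over $p$, and the norm of a nonzero algebraic integer is a nonzero
integer,
\begin{equation}\label{prod}
\prod_\sigma|\sigma b|\geq|b|_p^{-(p-1)}\qquad
\text{for $0\neq b\in{\bf Z}[\zeta]$.}
\end{equation}

\section{Reduction to the Koszul complex}

Now let the variables be $x_1,\ldots,x_n$, all of radius $r$, possibly
together with a parameter $s$ of some other radius.  Let $A$ be the ring of
series in $B({\bf r})$ not involving $x$, so that $A=K$ if there is no
parameter.  In addition to \eqref{adm}, assume that
\begin{equation}\label{lead}
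h=h_0(x)+h_1,\qquad\text{$h_0$ a regular form of degree $d$},\qquad
\|\hat{h}_1\|_{\bf r}<r^d.
\end{equation}
Exterior differentiation in $x$ is an $A$-linear differential on the spaces
\[ \Omega^k=\bigoplus_{|I|=k}V_h\,dx_I
   =\bigoplus_{|I|=k}x_IV_h\,\frac{dx_I}{x_I},\qquad
   dx_I=\bigwedge_{j\in I}dx_j,\quad I\subseteq\{1,\ldots,n\}. \]
Using the second description, we identify the cohomology in degree $n$ with
\[ H_h=x_1\cdots x_nV_h\Big/\sum_{j=1}^n
   x_j\partial_j\Bigl(\frac{x_1\cdots x_n}{x_j}V_h\Bigr). \]
By \eqref{comm}, applying $p^{n-k}\psi$ to the coefficients of the
$dx_I/x_I$ in $\Omega^k$ maps the complex for $h$ to the complex for
$h^\tau$.  So $\psi$ induces a map $H_h\rightarrow H_{h^\tau}$, and the
operators $q^{n-k}\alpha$ form an endomorphism of the complex that induces
$\alpha$ on $H_h$.

Choose monomials $x^\mu$ forming a basis of
${\bf F}_q[x]/(\partial_1h_0,\ldots,\partial_nh_0)$.  The same monomials
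serve for $h_0^\tau$.  The Koszul complex of the $\partial_jh_0$ is a graded
resolution of this quotient, so
\begin{equation}\label{hilb}
\sum_\mu t^{|\mu|+n}=(t+t^2+\cdots+t^{d-1})^n.
\end{equation}
Let $e_\mu\in H_h$ be the class of $\hat{F}_h\,x_1\cdots x_nx^\mu$.

\begin{proposition}\label{kos}
The sequence
$0\rightarrow\Omega^0\rightarrow\cdots\rightarrow\Omega^n\rightarrow
H_h\rightarrow 0$ is an exact sequence of Banach spaces.  The $A$-module
$H_h$ is free on the $e_\mu$, and its quotient norm is
$\|\sum b_\mu e_\mu\|=\max\|b_\mu\|\,r^{|\mu|+n}$.
\end{proposition}

{\it Proof}.  Let $\pi$ be a uniformizer of $K$, choose $c\in K$ with
$|c|_p=r$, and put $X=x/c$.  Let $\bar{A}$ be the reduction modulo $\pi$ of
the unit ball of $A$.  The unit ball of $V_h$ then reduces to $\bar{A}[X]$.
By Lemma \ref{der} and \eqref{lead}, the operator
$\gamma^{-1}c^{1-d}\partial_j$ preserves this ball and reduces to
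multiplication by $(\partial_jh_0)(X)$.

Give the $dx_I$ norm $1$, multiply the differential by
$\gamma^{-1}c^{1-d}$, and consider the complex of unit balls in
\[ 0\rightarrow\Omega^0\rightarrow\cdots\rightarrow\Omega^{n-2}\rightarrow
   \Omega^{n-1}\oplus\bigoplus_\mu A\rightarrow\Omega^n\rightarrow 0, \]
where $(b_\mu)$ is sent to
$\hat{F}_h\sum b_\mu X^\mu\,dx_1\wedge\cdots\wedge dx_n$.  Modulo $\pi$ this
is the Koszul complex over $\bar{A}[X]$, with a basis of its only
cohomology group adjoined.  Hence it is exact modulo $\pi$.  Every cycle is
thus a boundary plus $\pi$ times another cycle, and on repeating this and
summing the resulting series we see that the complex of unit balls is
itself exact.

Exactness at the last two terms says that each $\omega\in\Omega^n$ is
congruent, modulo exact forms, to the image of a unique $(b_\mu)$, and that
$\max\|b_\mu\|\leq\|\omega\|$.  This gives the assertions about $H_h$, and
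the rest follows on removing the adjoined summand.

\begin{corollary}\label{deg}
Let $f$ be regular of degree $d$, and let $p^{1/(p-1)}<r^d<p^{p/(p-1)}$.
Then $L(f;t)^{(-1)^{n+1}}=\det(1-t\alpha\mid H_f)$, and this polynomial has
degree $(d-1)^n$.
\end{corollary}

{\it Proof}.  Take $h=f$ and $h_0=f^{(d)}$, with no parameter.  By
\eqref{trace} and (S2), $S_i(f)=(-1)^n\Tr(\alpha^i\mid H_f)$.  By
\eqref{hilb}, $\dim H_f=(d-1)^n$.  Lemma \ref{frob} shows that $\alpha$ has
dense image in this finite-dimensional space, so it is invertible there.

\section{$p$-adic estimates}

For regular $f$, let $\Lambda(f)=\det(\alpha\mid H_f)=\prod_j\rho_j$.  Up to
sign this is the leading coefficient of $L(f;t)^{(-1)^{n+1}}$.  It is
therefore a nonzero element of ${\bf Z}[\zeta]$ and does not depend on $r$.

\begin{proposition}\label{det}
We have $|\Lambda(f)|_p\leq q^{-n(d-1)^n/2}$.
\end{proposition}

{\it Proof}.  Let $(c_{\nu\mu})$ be the matrix of
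$\psi:H_f\rightarrow H_{f^\tau}$ in the bases $\{e_\mu\}$.  Lemma
\ref{frob} gives $\|\psi e_\mu\|\leq r^{(|\mu|+n)/p}$, so by Proposition
\ref{kos}
\[ |c_{\nu\mu}|_p\leq r^{(|\mu|+n)/p-(|\nu|+n)}. \]
The symmetry of \eqref{hilb} shows that the mean of the $|\mu|+n$ is
$nd/2$.  Every term in the expansion of $\det(c_{\nu\mu})$ thus has
$p$-adic absolute value at most
\[ \bigl(r^{d(p-1)/p}\bigr)^{-n(d-1)^n/2}. \]
The matrix of $\alpha$ is a product of $a$ matrices of this kind.  Now let
$r^d$ increase to $p^{p/(p-1)}$.

\section{Archimedean estimates}

Let $g\in{\bf F}_q[x_1,\ldots,x_N]$ be regular of degree $d$, with $N$
even.  Choose rational powers $r$ and $\kappa$ of $p$ such that
\[ p^{1/(p-1)}<r^d<\kappa<p^{p/(p-1)}. \]
Then choose an integer $D\geq 2$, prime to $p$, so large that
$R=\kappa^{1/D}$ satisfies $(rR)^d<\kappa$.  For any choice of signs, put
\begin{equation}\label{family}
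C(x)=\pm x_1^D\pm\cdots\pm x_N^D,\qquad
\Phi(s,x)=C(x)+g(sx_1,\ldots,sx_N).
\end{equation}

\begin{theorem}\label{aux}
The series $P(t)=L(\Phi;t)/L(C;qt)$ is a polynomial.  Every reciprocal root
of $L(g;t)^{-1}$ is a reciprocal root of $P(t)$.
\end{theorem}

We form $V_g$ and $H_g$ by giving each $x_j$ radius $r$.  For $\Phi$ and
$C$, we give $s$ radius $r$ and each $x_j$ radius $R$.  Since
$(rR)^d<R^D=\kappa$, Proposition \ref{kos} applies to $\Phi$, with parameter
$s$ and $h_0=C$.  Thus $H_\Phi$ is free of finite rank over the ring $A$ of
power series in $s$ converging on the closed disk of radius $r$.  The
operator $\partial/\partial s$ acts on $H_\Phi$, since it acts on $V_\Phi$
and commutes with the $x_j$ and $\partial_j$.  Put
\[ M=sH_\Phi,\qquad\nabla=s\,\partial/\partial s. \]
Both $\alpha$ and $\nabla$ preserve the closed subspace $M$, and
$\alpha\nabla=q\nabla\alpha$ by \eqref{comm}.

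\begin{lemma}\label{quot}
We have $P(t)=\det(1-t\alpha\mid M)/\det(1-qt\alpha\mid M)$.
\end{lemma}

{\it Proof}.  Fix $i$, let
\[ T=\sum_{I\subseteq\{1,\ldots,N\}}(-1)^{|I|}q^{i(N-|I|)}
   \Tr(\alpha^i\mid x_IV_\Phi), \]
and let $T'$ be the same sum with $sx_IV_\Phi$ in place of $x_IV_\Phi$.
Setting $s=0$ identifies $V_\Phi/sV_\Phi$ with $V_C$.  So \eqref{trace}
gives $S_i(\Phi)=q^iT-T'$ and $S_i(C)=T-T'$, whence
\[ S_i(\Phi)-q^iS_i(C)=(q^i-1)T'. \]
The sequence of Proposition \ref{kos} stays exact when its terms are
multiplied by $s$, because $s$ acts injectively on each of them.  As $N$ is
even, (S2) gives $T'=\Tr(\alpha^i\mid M)$.  Now apply (S1).

\begin{lemma}\label{inj}
The operator $\nabla$ is injective on $M$.
\end{lemma}

{\it Proof}.  By freeness, a nonzero element of $M$ is $s^j\eta$ with
$j\geq 1$ and $\eta\in H_\Phi$, $\eta\notin sH_\Phi$.  Then
$\nabla(s^j\eta)=s^j(j\eta+s\,\partial\eta/\partial s)\neq 0$.

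\begin{lemma}\label{diag}
There is a $K$-linear surjection $\delta:M\rightarrow H_g$ such that
$\delta\alpha=\alpha\delta$ and $\delta\nabla=0$.
\end{lemma}

{\it Proof}.  Define $\delta:K[[s,x]]\rightarrow K[[x]]$ by
\[ \delta\Bigl(\sum_{l,u}c_{l,u}s^lx^u\Bigr)=\sum_uc_{|u|,u}x^u. \]
Inspection of monomials shows that $\delta$ commutes with $\psi$ and with
each $x_j\partial_j$, that it preserves divisibility by each $x_j$, and
that
\begin{equation}\label{rules}
\delta\bigl(\eta(sx)\,\xi\bigr)=\eta(x)\,\delta(\xi),\qquad
\delta\circ\nabla=\sum_{j=1}^Nx_j\partial_j\circ\delta.
\end{equation}

We claim that $\delta(V_\Phi)\subseteq V_g$.  Since
$\hat{F}_\Phi=\hat{F}_g(sx)\hat{F}_C(x)$, we have
\[ \delta(\hat{F}_\Phi\xi)=\hat{F}_g\,\delta(\hat{F}_C\xi). \]
Let $\xi=\sum c_{l,u}s^lx^u\in B(r,R,\ldots,R)$ and put
$m_l=\max_u|c_{l,u}|_p$.  Then $m_lr^l\rightarrow 0$, because $R>1$.  The
series $\hat{F}_C$ has integral coefficients and does not involve $s$, so
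the coefficient of $x^u$ in $\delta(\hat{F}_C\xi)$ has absolute value at
most $m_{|u|}$.  Hence $\delta(\hat{F}_C\xi)\in B(r,\ldots,r)$, as claimed.

It follows that $\delta$ induces a map $H_\Phi\rightarrow H_g$ commuting
with $\alpha$.  This map kills the image of $\nabla$ by \eqref{rules}.
Finally, $\delta(\hat{F}_C)=1$, so
$\delta(\hat{F}_\Phi\,s^{|u|}x^u)=\hat{F}_g\,x^u$.  Taking
$x^u=x_1\cdots x_Nx^\mu$, we find that $\delta(M)$ contains the basis
$\{e_\mu\}$ of $H_g$.

\medskip
{\it Proof of Theorem} \ref{aux}.  Let $\lambda\in\bar{\bf Q}_p^\times$, and
enlarge $K$ to contain it.  Since
$(\alpha-\lambda)\nabla=q\nabla(\alpha-\lambda/q)$, the operator $\nabla$
maps $M_{\lambda/q}$ into $M_\lambda$, in the notation of (S3).  By Lemmas
\ref{quot} and \ref{inj}, the order of $P$ at $1/\lambda$ is
\begin{equation}\label{order}
\dim M_\lambda-\dim M_{\lambda/q}
 =\dim\bigl(M_\lambda/\nabla M_{\lambda/q}\bigr)\geq 0.
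\end{equation}
Thus $P$ is a quotient of $p$-adic entire functions and has no poles.  By
Weierstrass factorization it is entire.

Write $P=\sum b_jt^j$, with $b_j\in{\bf Z}[\zeta]$.  By the trivial bound
for exponential sums, every conjugate of $P$ converges near $0$ in
${\bf C}$.  So there is a constant $c$ with $|\sigma b_j|\leq c^j$ for all
$\sigma$ and $j$.  If $b_j\neq 0$, then $|b_j|_p\geq c^{-j}$ by
\eqref{prod}.  As $P$ is entire, this can happen for only finitely many
$j$.  Hence $P$ is a polynomial.

Now let $\lambda$ be a reciprocal root of $L(g;t)^{-1}$.  By Corollary
\ref{deg} it is an eigenvalue of $\alpha$ on the finite-dimensional space
$H_g$.  If $P(1/\lambda)\neq 0$, then $M_\lambda\subseteq\nabla M$ by
\eqref{order}, and Lemma \ref{diag} gives $H_g=\delta(M'_\lambda)$.  But
then $\alpha-\lambda$ is surjective on $H_g$, a contradiction.

\begin{corollary}\label{upper}
If $f\in{\bf F}_q[x_1,\ldots,x_n]$ is regular, every reciprocal root $\rho$
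of $L(f;t)^{(-1)^{n+1}}$ satisfies $|\rho|\leq q^{n/2}$.
\end{corollary}

{\it Proof}.  Fix $k\geq 1$ and take $2k$ blocks $x^{(1)},\ldots,x^{(2k)}$
of $n$ variables each.  Apply Theorem \ref{aux} with $N=2kn$ and
\[ g=\sum_{l=1}^{2k}(-1)^lf(x^{(l)}),\qquad
   C=\sum_{l=1}^{2k}(-1)^l\sum_{j=1}^n\bigl(x^{(l)}_j\bigr)^D. \]
The polynomial $g$ is regular because the blocks are disjoint.  We have
\[ S_i(g)=|S_i(f)|^{2k}
   =\Bigl(\sum_j\rho_j^i\Bigr)^k\Bigl(\sum_j\bar{\rho}_j^{\,i}\Bigr)^k, \]
so $|\rho|^{2k}$ is a reciprocal root of $L(g;t)^{-1}$.  It is therefore
among the reciprocal roots $\beta_1,\ldots,\beta_e$ of $P$.

Next, observe that
\[ S_i(\Phi)=\sum_{s\in{\bf F}_{q^i}}\,\Bigl|\sum_{x\in({\bf F}_{q^i})^n}
   \Psi_i\bigl(x_1^D+\cdots+x_n^D+f(sx)\bigr)\Bigr|^{2k}\geq 0. \]
Also $S_i(C)=|\sum_{y\in{\bf F}_{q^i}}\Psi_i(y^D)|^N$, and the sum over $y$
is a sum of fewer than $D$ Gauss sums, each of absolute value $q^{i/2}$.
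Hence
\[ \sum_{j=1}^e\beta_j^i=q^iS_i(C)-S_i(\Phi)\leq D^Nq^{i(kn+1)}
   \qquad\text{for all $i\geq 1$.} \]
By Dirichlet's theorem on simultaneous approximation, there are infinitely
many $i$ such that ${\rm Re}\,\beta_j^i\geq|\beta_j|^i/2$ for all $j$.  It
follows that $|\beta_j|\leq q^{kn+1}$ for all $j$.  In particular
$|\rho|^{2k}\leq q^{kn+1}$, and we let $k\rightarrow\infty$.

\section{Proof of Theorem \ref{main}}

Corollary \ref{deg} shows that $L(f;t)^{(-1)^{n+1}}$ is a polynomial of
degree $(d-1)^n$.  The conjugates of $\Lambda(f)$ are the $\Lambda(cf)$
with $c\in{\bf F}_p^\times$, and each $cf$ is regular.  Proposition
\ref{det} and \eqref{prod} give
\[ \prod_{c\in{\bf F}_p^\times}|\Lambda(cf)|
   \geq\bigl(q^{n/2}\bigr)^{(p-1)(d-1)^n}. \]
The left side is the product of the absolute values of $(p-1)(d-1)^n$
reciprocal roots.  By Corollary \ref{upper}, none of these absolute values
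exceeds $q^{n/2}$.  So all of them equal $q^{n/2}$, which proves the
theorem.

\begin{thebibliography}{9}

\bibitem{AS} A. Adolphson and S. Sperber, {\it Exponential sums on
${\bf A}^n$}, arXiv:math/9908176.

\bibitem{DE1} P. Deligne, {\it La conjecture de Weil. I}, Publ. Math. IHES
{\bf 43} (1974), 273--307.

\bibitem{DE2} P. Deligne, {\it La conjecture de Weil. II}, Publ. Math. IHES
{\bf 52} (1980), 137--252.

\bibitem{DW1} B. Dwork, {\it On the rationality of the zeta function of an
algebraic variety}, Amer. J. Math. {\bf 82} (1960), 631--648.

\bibitem{DW2} B. Dwork, {\it On the zeta function of a hypersurface}, Publ.
Math. IHES {\bf 12} (1962), 5--68.

\bibitem{KA} N. M. Katz, {\it A note on Riemann hypothesis for curves and
hypersurfaces over finite fields}, Int. Math. Res. Not. (2015), no.~9,
2328--2341.

\bibitem{KE} K. S. Kedlaya, {\it Fourier transforms and $p$-adic
``Weil II''}, Compos. Math. {\bf 142} (2006), 1426--1450.

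\bibitem{SE} J.-P. Serre, {\it Endomorphismes compl\`etement continus des
espaces de Banach $p$-adiques}, Publ. Math. IHES {\bf 12} (1962), 69--85.

\bibitem{ZH} D. Zhang, {\it Notes on an elementary proof of Weil II from
Hexagon}, arXiv:2611.30749.

\end{thebibliography}

\end{document}
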